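\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\def\endd{\hfill$\diamond$}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\arc}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[On Extensions between Simple Modules for type $A_1$]{On Extensions between Simple Modules of the Quantum Affine Algebra of type $A_1$}
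\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute $\Ext^1$ between any two simple finite-dimensional modules of the quantum affine algebra of type $A_1$. The main step is a sign condition, valid in every type, on the poles of the $R$-matrices of two simple modules which have a nonsplit extension.
\end{abstract}

\maketitle

\section{Introduction}

The finite-dimensional representations of a quantum affine algebra form an abelian category which is far from semisimple. Its simple objects were classified by Chari and Pressley \cite{CP91,CP94}, and its blocks were described by Etingof and Moura \cite{EM} and by Chari and Moura \cite{CM}. The next basic problem is to compute $\Ext^1(L,L')$ for two simple objects $L$ and $L'$. For loop algebras, this was solved by Chari and Greenstein \cite{CG} and by Kodera \cite{Kod}. The quantum problem (see \cite{Mou}) has remained open even when the underlying simple Lie algebra is $\mathfrak{sl}_2$, although in that case the simple modules have been known explicitly since 1991. The classical answer is a poor guide. For the loop algebra of $\mathfrak{sl}_2$, the highest weights of two simple modules with a nonsplit extension differ by at most the simple root, whereas in the quantum case they can be arbitrarily far apart.

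The following was known for $\mathfrak{sl}_2$. A reducible tensor product of two evaluation modules is a nonsplit extension of two simple modules \cite{CP91}. Chari, Moura, and Young \cite{CMY} proved that a nontrivial simple module is prime if and only if its space of self extensions is one-dimensional. According to the report \cite{KodR}, Kodera computed $\Ext^1$ for a certain class of pairs, conjectured that $\dim\Ext^1(L,L)$ is the number of prime factors of $L$, and formulated a conjecture for arbitrary pairs, whose statement we have not seen. More recently, Grigorev and Mukhin \cite{GM} classified the extensions between two evaluation modules. They also showed that the two factors of a reducible product of two evaluation modules have no nonsplit extensions other than the tensor products.

In this paper we solve the problem for $\mathfrak{sl}_2$ and all pairs of simple modules. The answer is best stated in the polygon model familiar from the connection with cluster algebras \cite{HL}, in which a simple module is a collection of noncrossing chords. Two nonisomorphic simple modules have a nonsplit extension exactly when one is obtained from the other by replacing two opposite sides of a quadrilateral by the other two, and then $\Ext^1$ is one-dimensional. The dimension of $\Ext^1(L,L)$ is the one conjectured by Kodera. As a consequence, every indecomposable module of length two with nonisomorphic factors is a tensor product of evaluation modules.

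The paper is arranged as follows. Section \ref{s:pre} sets up the polygon model and states the main result, Theorem \ref{t:main}, together with Corollary \ref{c:main}. Section \ref{s:R} develops our tool, the order of the pole of the universal $R$-matrix. It is a variant of the invariant $\Lambda$ of Kashiwara, Kim, Oh, and Park \cite{KKOP20}, and we handle it with the methods of Kang, Kashiwara, Kim, and Oh \cite{KKKO}. The new ingredient is Theorem \ref{t:sign}, which holds for every simple Lie algebra: if $L$ and $L'$ have a nonsplit extension, then the differences between their pole orders against two commuting real simple modules cannot have opposite signs. In Section \ref{ss:count} we show that, for $\mathfrak{sl}_2$, these differences count chords. Theorem \ref{t:main} is proved in Section \ref{s:proof}, following the plan given in Section \ref{ss:scheme}. The sign condition produces an evaluation module which splits a given extension when tensored with it, and this determines the extension. Section \ref{s:cor} contains the proof of Corollary \ref{c:main}, an application to Weyl modules, and examples.

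Apart from the sign condition, our arguments use special features of $\mathfrak{sl}_2$: all simple modules are real, and the product of a nontrivial prime module with its dual has length two. We do not compute $\Ext^1$ in higher rank, where the problem remains open.

\section{Notation and the Main Theorem}\label{s:pre}

We fix $q\in\C^\times$ which is not a root of unity. For integers $i,j$, we write $[i,j]$ for the set of integers $k$ with $i\le k\le j$.

\subsection{The Category}\label{ss:cat}

Let $\g$ be a finite-dimensional simple complex Lie algebra and let $U$ be its quantum loop algebra, with Drinfeld generators $x^\pm_{i,r},h_{i,s},k_i^{\pm1}$ (see \cite{CP94}). By a module we mean an object of the category $\cC$ of finite-dimensional $U$-modules of type $1$, and $\Ext^1$ is computed in $\cC$. This is a rigid monoidal category with commutative Grothendieck ring \cite{FR99}. We denote by $M^*$ the dual of $M$ for which the evaluation $\ev:M^*\otimes M\to\C$ is a homomorphism. Since tensor products and duals are exact, we have
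\begin{equation}\label{e:adj}
\begin{gathered}
\Hom(M\otimes Y,N)\cong\Hom(M,N\otimes Y^*),\\
\Ext^1(M,Y\otimes N)\cong\Ext^1(Y^*\otimes M,N),\qquad \Ext^1(M,N)\cong\Ext^1(N^*,M^*).
\end{gathered}
\end{equation}
A simple module $Y$ is called real if $Y\otimes Y$ is simple. Except in Sections \ref{ss:poles}--\ref{ss:sign}, we assume that $\g=\mathfrak{sl}_2$ and drop the index $i$.

\subsection{Arcs and Diagrams}\label{ss:arcs}

The simple modules are parameterized by their Drinfeld polynomials $\pi(u)=\prod_\xi(1-\xi u)$, where $\xi$ runs over a finite multiset in $\C^\times$. For $r\ge1$, the element $h_r$ acts on the top weight space by the scalar
\begin{equation}\label{e:hr}
\frac{q^r-q^{-r}}{r(q-q^{-1})}\sum_\xi\xi^r .
\end{equation}
Passing to the dual replaces $\pi(u)$ by $\pi(tu)$, where $t$ is $q^2$ or $q^{-2}$ according to the choice of comultiplication.

A \emph{line} is a coset of $t^\Z$ in $\C^\times$. We identify each line with $\Z$ in such a way that multiplication by $t$ becomes $k\mapsto k+1$, and write $\xi_k$ for the complex number corresponding to $k$. An \emph{arc} is a pair $\arc ab$ of points $a<b$ on the same line. It is \emph{short} if $b=a+1$. We let $V\arc ab$ be the simple module with Drinfeld polynomial $\prod_{a<k<b}(1-\xi_ku)$. These are the evaluation modules, and short arcs give the trivial module. Setting $\arc ab^+=\arc{a+1}{b+1}$, we have
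\begin{equation}\label{e:dual}
V(X)^*\cong V(X^+)\qquad\text{for every arc } X.
\end{equation}

Two arcs \emph{cross} if they lie on the same line and have the form $\arc ac$, $\arc bd$ with $a<b<c<d$. We picture a line as a circle, closed up by a point $\infty$, and arcs as chords. A finite set of points on a line is then the vertex set of a convex polygon. We shall use twice the following observation:
\begin{equation}\label{e:polygon}
\parbox{0.8\textwidth}{if an arc crosses no side of a convex polygon, then either it is a diagonal or it crosses no diagonal.}
\end{equation}
Indeed, if one endpoint lies strictly between two consecutive vertices, the other lies weakly between the same two vertices.

A \emph{diagram} is a finite multiset $D$ of pairwise noncrossing arcs. We write multisets additively and set $V(D)=\bigotimes_{X\in D}V(X)$. The next theorem restates \cite[Section 4]{CP91}, since two $q$-strings are in special position exactly when their arcs cross.

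\begin{thm}\label{t:CP}\hfill
\begin{enumerate}[(a)]
\item For every diagram $D$, the module $V(D)$ is simple and, up to isomorphism, independent of the order of the factors. Every simple module has this form, and $D$ is unique up to short arcs.
\item If $a<b<c<d$, then $V\arc ac\otimes V\arc bd$ has length two, with factors $V\arc ad\otimes V\arc bc$ and $V\arc ab\otimes V\arc cd$.\endd
\end{enumerate}
\end{thm}

In particular, all simple modules are real. The modules $V(X)$, for $X\in D$ not short, are the \emph{prime factors} of $V(D)$.

Let $\mu$ be a finite integer combination of arcs. We call $\mu$ \emph{balanced} if, for every point, the coefficients of the arcs having that point as an endpoint add up to zero. For an interval $I$ of a line, $\mu(I)$ denotes the sum of the coefficients of the arcs with both endpoints in $I$. Note that
\begin{equation}\label{e:alt}
2\sum_{a<k<b}(-1)^k=-(-1)^a-(-1)^b .
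\end{equation}

\begin{lem}\label{l:block}
If $L,L'$ are simple and $\Ext^1(L,L')\neq0$, there are diagrams $D,D'$ such that $L\cong V(D)$, $L'\cong V(D')$, and $D'-D$ is balanced.
\end{lem}

\begin{proof}
By the description of the blocks in \cite{CM}, the ratio of the two Drinfeld polynomials is a product of integer powers of polynomials $(1-\xi_ku)(1-\xi_{k+1}u)$. Choose any diagrams $D,D'$ for $L,L'$, fix a line, and let $d_k$ be the sum of the coefficients in $D'-D$ of the arcs with endpoint $k$. By \eqref{e:alt}, $\sum_k(-1)^kd_k=0$. Hence $\sum_kd_kx^k$ is divisible by $1+x$ in $\Z[x^{\pm1}]$, and all $d_k$ can be made zero by adding short arcs to $D$ and $D'$.
\end{proof}

\subsection{The Main Theorem}\label{ss:main}

We say that two simple modules are related by a \emph{flip} if, in some order, they are isomorphic to
\begin{equation}\label{e:flip}
V(N)\otimes V\arc ad\otimes V\arc bc\qquad\text{and}\qquad V(N)\otimes V\arc ab\otimes V\arc cd,
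\end{equation}
where $a<b<c<d$ lie on one line and $N$ is a diagram none of whose arcs crosses $\arc ab$, $\arc bc$, $\arc cd$, or $\arc ad$. Some of these four sides may be short. The diagram $N$ may contain copies of the sides and of one of the diagonals $\arc ac$, $\arc bd$. The highest weight of the first module in \eqref{e:flip} exceeds that of the second by $c-b$ times the simple root.

\begin{thm}\label{t:main}
Let $\g=\mathfrak{sl}_2$ and let $L,L'$ be simple modules.
\begin{enumerate}[(a)]
\item If $L\not\cong L'$, then
\[
\dim\Ext^1(L,L')=\begin{cases}1,&\text{if $L$ and $L'$ are related by a flip},\\ 0,&\text{otherwise}.\end{cases}
\]
\item The dimension of $\Ext^1(L,L)$ is the number of prime factors of $L$, counted with multiplicity.\endd
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Let $E$ be an indecomposable module of length two with nonisomorphic factors $L$ and $L'$. Then $E$ is isomorphic to a tensor product of evaluation modules, and $L\otimes L'$ is simple.\endd
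\end{cor}

\begin{rem}
The flips with $N$ empty are the pairs in Theorem \ref{t:CP}(b). It is easy to attach an extension to any flip (Proposition \ref{p:exist}). The substance of part (a) is that there are no other extensions.\endd
\end{rem}

\section{Poles of $R$-Matrices}\label{s:R}

This section provides the tools for proving Theorem \ref{t:main}. Until Section \ref{ss:count}, $\g$ is arbitrary.

\subsection{Pole Orders}\label{ss:poles}

For a module $N$, let $N_z$ be the space $N\otimes\C((z))$ with the actions of $x^\pm_{i,r}$ and $h_{i,r}$ multiplied by $z^r$. The universal $R$-matrix gives $\C((z))$-linear isomorphisms of $U$-modules
\[
R_{M,N}:M\otimes N_z\to N_z\otimes M
\]
(see \cite{FR92,EM}). They are natural in $M$ and $N$, are the identity if $M$ or $N$ is trivial, and satisfy
\begin{equation}\label{e:hex}
\begin{aligned}
R_{M\otimes M',N}&=(R_{M,N}\otimes1)(1\otimes R_{M',N}),\\
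R_{M,N\otimes N'}&=(1\otimes R_{M,N'})(R_{M,N}\otimes1).
\end{aligned}
\end{equation}

The entries of $R_{M,N}$ are formal series and have no value at $z=1$. To get around this, we use Chevalley's theorem to extend the valuation of $\C(z)$ given by the order of vanishing at $z=1$ to a valuation $v$ of $\C((z))$, which we fix. Its value group is a totally ordered abelian group containing $\Z$, and its residue field $\F$ contains $\C$. For a nonzero matrix $A$ over $\C((z))$, let $\nu(A)$ be the maximum of $-v(a)$ over its nonzero entries $a$. For nonzero modules $M,N$, set
\[
\nu(M,N)=\nu(R_{M,N}),\qquad \delta(M,N)=\nu(R_{M,N})+\nu(R_{M,N}^{-1}),
\]
the matrices being written in any $\C$-bases of $M$ and $N$. Dividing $R_{M,N}$ by an entry of least valuation and taking residues, we obtain a nonzero homomorphism
\[
r_{M,N}:M\otimes N\to N\otimes M,
\]
which is defined over $\F$ and unique up to a scalar. It is invertible if and only if $\delta(M,N)=0$. Equalities between such maps are understood up to nonzero scalars.

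When working with these maps, we extend scalars to $\F$ without changing the notation. This is harmless: simple modules stay simple and $\Hom$ commutes with extension of scalars, so heads, socles, and the splitting of exact sequences are unaffected.

By naturality, if $S$ is a nonzero subquotient of $M$, then $r_{M,N}$ induces a map $S\otimes N\to N\otimes S$, and
\begin{equation}\label{e:sub}
\parbox{0.8\textwidth}{$\nu(S,N)\le\nu(M,N)$; the induced map is $r_{S,N}$ if equality holds, and is zero otherwise.}
\end{equation}
The properties above are preserved if we reverse all tensor products, exchange the two arguments of $R$, $r$, and $\nu$, and exchange left and right duals. Thus each statement of Sections \ref{ss:poles} and \ref{ss:real} has a \emph{mirror version}, with the same proof. The next lemma is from \cite{KKKO}.

\begin{lem}\label{l:supp}
Let $f:A\to B\otimes M$ and $g:M\otimes C\to C'$ be homomorphisms with $(1_B\otimes g)(f\otimes1_C)=0$. Then there is a submodule $M_0\subseteq M$ such that $f(A)\subseteq B\otimes M_0$ and $g(M_0\otimes C)=0$. In particular, if $M$ is simple, then $f=0$ or $g=0$.
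\end{lem}

\begin{proof}
The subspace $M_0=\{m:g(m\otimes C)=0\}$ is the kernel of the homomorphism $M\to C'\otimes C^*$ adjoint to $g$. If $f(a)=\sum_kb_k\otimes m_k$ with the $b_k$ linearly independent, the hypothesis says that every $m_k$ lies in $M_0$.
\end{proof}

\begin{lem}\label{l:add}
Let $Y$ be simple and let $M,N$ be nonzero.
\begin{enumerate}[(a)]
\item $\nu(M\otimes N,Y)=\nu(M,Y)+\nu(N,Y)$ and $r_{M\otimes N,Y}=(r_{M,Y}\otimes1)(1\otimes r_{N,Y})$.
\item $\nu(M,Y)+\nu(M^*,Y)=\delta(M,Y)$ and $\nu(Y,M)+\nu(Y,M^*)=\delta(Y,M^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
The composition in (a) is nonzero by the mirror version of Lemma \ref{l:supp}, so (a) follows from \eqref{e:hex}. Naturality with respect to $\ev:M^*\otimes M\to\C$ and \eqref{e:hex} give
\begin{align*}
(1\otimes\ev)(R_{M^*,Y}\otimes1)&=(\ev\otimes1)(1\otimes R_{M,Y}^{-1}),\\
(\ev\otimes1)(1\otimes R_{Y,M})&=(1\otimes\ev)(R_{Y,M^*}^{-1}\otimes1).
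\end{align*}
Thus, in dual bases, $R_{M^*,Y}$ has the same entries as $R_{M,Y}^{-1}$, and $R_{Y,M}$ has the same entries as $R_{Y,M^*}^{-1}$. This proves (b).
\end{proof}

\subsection{Real Simple Modules}\label{ss:real}

Part (a) of the next proposition is \cite[Theorem 3.12]{KKKO}. Parts (b) and (c) follow the corresponding arguments for quiver Hecke algebras (see \cite[Section 3]{KKOP21}). We include the proofs because these sources work in different settings.

\begin{prop}\label{p:real}
Let $Y$ be a real simple module and let $L,L'$ be simple.
\begin{enumerate}[(a)]
\item $L\otimes Y$ and $Y\otimes L$ have simple heads and socles. The image of $r_{L,Y}$ is the socle of $Y\otimes L$ and is isomorphic to the head of $L\otimes Y$.
\item The head of $L\otimes Y$ occurs once as a composition factor. It is the only composition factor $S$ with $\nu(S,Y)=\nu(L\otimes Y,Y)$.
\item If $\Hom(L\otimes Y,Y\otimes L')\neq0$, then $L\cong L'$.
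\end{enumerate}
\end{prop}

\begin{proof}
Put $r=r_{L,Y}$. Since $Y\otimes Y$ is simple, $r_{Y,Y}$ is a scalar, and Lemma \ref{l:add}(a) gives $r_{L\otimes Y,Y}=r\otimes1$ and $r_{Y\otimes L,Y}=1\otimes r$.

(a) If $S$ is a submodule of $L\otimes Y$, then $(r\otimes1)(S\otimes Y)\subseteq Y\otimes S$. Lemma \ref{l:supp}, applied to $r|_S$ and the projection $L\otimes Y\to(L\otimes Y)/S$, shows that $r(S)=0$ or $S=L\otimes Y$. So $\ker r$ is the unique maximal submodule. If $S$ is a submodule of $Y\otimes L$, then $(1\otimes r)(S\otimes Y)\subseteq Y\otimes S$. The same lemma, applied to the inclusion of $S$ and the map $L\otimes Y\to(Y\otimes L)/S$ induced by $r$, shows that $S=0$ or $S$ contains the image of $r$. The remaining assertions are the mirror versions of these.

(b) The map $r\otimes1$ vanishes on $(\ker r)\otimes Y$. It induces a nonzero map on $\head(L\otimes Y)\otimes Y$, because $(1\otimes r)(r\otimes1)\neq0$ by Lemma \ref{l:supp}. Now apply \eqref{e:sub}.

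(c) The image of a nonzero homomorphism has $H=\head(L\otimes Y)$ as a quotient and $H'=\soc(Y\otimes L')\cong\head(L'\otimes Y)$ as a submodule. So $H'$ is a composition factor of $L\otimes Y$, and $H$ is one of $Y\otimes L'$, hence of $L'\otimes Y$. By (b), $\nu(H',Y)\le\nu(H,Y)\le\nu(H',Y)$, and therefore $H\cong H'$. By \eqref{e:adj}, both $L$ and $L'$ embed in $H\otimes Y^*$, which has a simple socle since $Y^*$ is real.
\end{proof}

\begin{cor}\label{c:max}
Let $0\to L'\to E\to L\to0$ be exact, with $L,L'$ simple and nonisomorphic, and let $Y$ be a real simple module. Then
\[
\nu(E,Y)=\max\{\nu(L,Y),\nu(L',Y)\}.
\]
\end{cor}

\begin{proof}
Otherwise, by \eqref{e:sub}, $r_{E,Y}$ vanishes on $L'\otimes Y$ and has its image in $Y\otimes L'$. It then induces a nonzero map $L\otimes Y\to Y\otimes L'$, contradicting Proposition \ref{p:real}(c).
\end{proof}

\subsection{The Sign Condition}\label{ss:sign}

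\begin{thm}\label{t:sign}
Let $\g$ be arbitrary and let $L,L'$ be nonisomorphic simple modules with $\Ext^1(L,L')\neq0$. If $Y$ and $Z$ are real simple modules with $Y\otimes Z\cong Z\otimes Y$, then
\[
\nu(L,Y)-\nu(L',Y)\qquad\text{and}\qquad\nu(L,Z)-\nu(L',Z)
\]
are both nonnegative or both nonpositive.
\end{thm}

\begin{proof}
Let $0\to L'\to E\to L\to0$ be nonsplit, so that the only submodules of $E$ are $0$, $L'$, and $E$. Suppose that $\nu(L,Y)<\nu(L',Y)$ and $\nu(L,Z)>\nu(L',Z)$. By \eqref{e:sub} and Corollary \ref{c:max},
\[
r_{E,Y}(E\otimes Y)\subseteq Y\otimes L',\qquad r_{E,Z}(L'\otimes Z)=0,\qquad r_{E,Z}(E\otimes Z)\not\subseteq Z\otimes L'.
\]
The first two relations give $(1\otimes r_{E,Z})(r_{E,Y}\otimes1)=0$. By \eqref{e:hex}, this means that
\[
\nu(E,Y\otimes Z)<\nu(E,Y)+\nu(E,Z).
\]
In the other order, $(1\otimes r_{E,Y})(r_{E,Z}\otimes1)\neq0$. Indeed, otherwise Lemma \ref{l:supp} would give a submodule $E_0\subseteq E$ such that $Z\otimes E_0$ contains the image of $r_{E,Z}$ and $r_{E,Y}(E_0\otimes Y)=0$. The third relation forces $E_0=E$, and then $r_{E,Y}=0$, which is false. Hence
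\[
\nu(E,Z\otimes Y)=\nu(E,Y)+\nu(E,Z).
\]
But $Y\otimes Z\cong Z\otimes Y$ implies $\nu(E,Y\otimes Z)=\nu(E,Z\otimes Y)$, by naturality.
\end{proof}

\begin{rem}
In the setting of \cite{KKOP20}, the first difference in the theorem is $\frac12(\Lambda(L,Y)-\Lambda(L',Y))$. As $Y$ runs over a commuting family of real simple modules, such as a monoidal seed, these numbers form a sign-coherent vector. We shall not use this interpretation.\endd
\end{rem}

\subsection{Pole Orders and Arcs}\label{ss:count}

We return to $\g=\mathfrak{sl}_2$. For two arcs $X,X'$, we have
\begin{equation}\label{e:delta}
\delta(V(X),V(X'))=\begin{cases}1,&\text{if $X$ and $X'$ cross},\\0,&\text{otherwise}.\end{cases}
\end{equation}
This follows from the known form of the intertwiner of two evaluation modules of dimensions $m+1$ and $n+1$ (see \cite[Section 12.5]{CP94} or \cite[Section 2]{GM}). With respect to fixed identifications of the $U_q(\mathfrak{sl}_2)$-components, it acts by scalars $\lambda_0,\dots,\lambda_{\min\{m,n\}}$ with
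\[
\frac{\lambda_{k+1}}{\lambda_k}=\frac{1-xq^{m+n-2k}}{x-q^{m+n-2k}},
\]
where $x$ is a constant multiple of $z^{\pm1}$. At $z=1$, at most one of these ratios has a zero or a pole, and it is simple. So $\delta\in\{0,1\}$. By Proposition \ref{p:real}(a), $r_{V(X),V(X')}$ is invertible exactly when $V(X)\otimes V(X')$ is simple, and \eqref{e:delta} follows from Theorem \ref{t:CP}.

For an interval $I=[i,j]$ of a line, with $i<j$, set
\[
Y_I=V\arc{i-1}{j},\qquad\text{so that}\qquad Y_I^*\cong V\arc{i}{j+1}.
\]

\begin{prop}\label{p:count}
Let $L=V(D)$ and $L'=V(D')$, and suppose that $\mu=D'-D$ is balanced. Then
\[
\nu(L,Y_I)-\nu(L',Y_I)=\mu(I)=\nu(Y_I^*,L)-\nu(Y_I^*,L').
\]
\end{prop}

\begin{proof}
Let $n$ be either of the functions $X\mapsto\nu(V(X),Y_I)$ and $X\mapsto\nu(Y_I^*,V(X))$ on arcs, extended additively. By Lemma \ref{l:add}(a) and its mirror version, it suffices to prove that $f(\mu)=n(\mu)+\mu(I)$ vanishes for every balanced $\mu$.

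Let $\chi(X)$ be $1$ if $X$ crosses $\arc{i-1}{j}$ and $0$ otherwise. Lemma \ref{l:add}(b), \eqref{e:dual}, and \eqref{e:delta} give
\begin{equation}\label{e:rec}
n(X)+n(X^+)=\chi(X).
\end{equation}
Moreover, $X(I)+X^+(I)+\chi(X)$ is the number of endpoints of $X$ in $[i,j-1]$. Indeed, if both endpoints lie there, the first two terms equal $1$ and the third vanishes. If exactly one does, then exactly one term equals $1$, according to whether the other endpoint is $j$, is $i-1$, or lies outside $[i-1,j]$. If neither does, all terms vanish. Hence $f(\mu)+f(\mu^+)=0$ for balanced $\mu$.

We may therefore shift $\mu$ repeatedly and assume that its arcs on the line of $I$ lie to the right of $j+1$. Then $\mu(I)=0$. Let $k$ be a point which is either to the right of $j+1$ or on another line, and put $X_k=\arc{k-1}{k+1}$. Then $\chi(X_k)=0$, so \eqref{e:rec} gives $n(X_k)=(-1)^k\gamma$, with $\gamma$ depending only on the line. For an arc $\arc ab$ of $\mu$, the module $V\arc ab$ is a subquotient of $M=\bigotimes_{a<k<b}V(X_k)$. By \eqref{e:delta} and Lemma \ref{l:add}(a), the maps $r_{M,Y_I}$ and $r_{Y_I^*,M}$ are invertible, and hence so are the maps they induce on subquotients. Thus $n(\arc ab)=\sum_{a<k<b}(-1)^k\gamma$. Since $\mu$ is balanced, \eqref{e:alt} gives $n(\mu)=0$.
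\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\subsection{The Plan of the Proof}\label{ss:scheme}

Call an interval $I=[i,j]$, $i<j$, \emph{adapted} to a diagram $D$ if at least one of the arcs $\arc{i-1}{j}$ and $\arc{i}{j+1}$ crosses no arc of $D$. Part (a) of Theorem \ref{t:main} follows from three propositions.

\begin{prop}\label{p:exist}
If $L$ and $L'$ are related by a flip, then some tensor product of evaluation modules is a nonsplit extension with head $L$ and socle $L'$.\endd
\end{prop}

\begin{prop}\label{p:adapted}
Let $L=V(D)$ and $L'=V(D')$ be nonisomorphic, with $\mu=D'-D$ balanced and $\Ext^1(L,L')\neq0$. If $\mu(I)>0$ for some interval $I$ adapted to $D$, then $L$ and $L'$ are related by a flip and $\dim\Ext^1(L,L')=1$.\endd
\end{prop}

\begin{prop}\label{p:comb}
Let $D,D'$ be diagrams such that $\mu=D'-D$ is balanced and nonzero. Suppose that
\begin{equation}\label{e:coherent}
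\mu(I)\mu(J)\ge0\quad\text{whenever the intervals $I$ and $J$ are nested or disjoint.}
\end{equation}
Then there is an interval $I$ adapted to $D$ with $\mu(I)>0$, or an interval $I$ adapted to $D'$ with $\mu(I)<0$.\endd
\end{prop}

Let us deduce part (a). Suppose $L\not\cong L'$ and $\Ext^1(L,L')\neq0$, and choose $D,D'$ as in Lemma \ref{l:block}. If $I$ and $J$ have at least two points each and are nested or disjoint, then the arcs of $Y_I$ and $Y_J$ do not cross, so $Y_I\otimes Y_J\cong Y_J\otimes Y_I$. Since $\mu$ vanishes on smaller intervals, Theorem \ref{t:sign} and Proposition \ref{p:count} give \eqref{e:coherent}.

In the first case of Proposition \ref{p:comb}, we apply Proposition \ref{p:adapted}. In the second, we apply it to $\Ext^1(L'^*,L^*)\cong\Ext^1(L,L')$, noting that dualizing just shifts all arcs by one step. In both cases, $L$ and $L'$ are related by a flip and $\dim\Ext^1(L,L')=1$. The converse is Proposition \ref{p:exist}.

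The three propositions are proved in Sections \ref{ss:exist}--\ref{ss:comb}, and part (b) in Section \ref{ss:self}.

\subsection{The Extension Attached to a Flip}\label{ss:exist}

We prove Proposition \ref{p:exist}, using the notation of \eqref{e:flip}. The diagram $N$ cannot contain both diagonals $\arc ac$ and $\arc bd$. By \eqref{e:polygon}, one of them, say $X$, crosses no arc of $N$. Let $X'$ be the other one and consider the simple modules
\[
A=V(N+X),\qquad B=V(X').
\]
By Theorem \ref{t:CP}(b), $A\otimes B$ and $B\otimes A$ have length two, with factors \eqref{e:flip}. By Proposition \ref{p:real}(a), both are nonsplit and the head of the first is the socle of the second. So one of them has head $L$ and socle $L'$.\qed

\subsection{Adapted Intervals}\label{ss:adapted}

Fix $I=[i,j]$ with $i<j$, and write $Y=Y_I$. By Theorem \ref{t:CP}(b), we have an exact sequence
\begin{equation}\label{e:K}
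0\to K\to Y^*\otimes Y\xrightarrow{\ \ev\ }\C\to0,\qquad K=V\arc{i-1}{j+1}\otimes V\arc ij,
\end{equation}
in which $K$ is simple.

\begin{lem}\label{l:split}
Let $L=V(D)$ and let $L'\not\cong L$ be simple with $\Ext^1(L,L')\neq0$.
\begin{enumerate}[(a)]
\item If $\arc{i-1}{j}$ crosses no arc of $D$ and $\nu(L',Y)<\nu(L,Y)$, then $L'\cong\head(K\otimes L)$.
\item If $\arc{i}{j+1}$ crosses no arc of $D$ and $\nu(Y^*,L')<\nu(Y^*,L)$, then $L'\cong\head(L\otimes K)$.
\end{enumerate}
In both cases, $\dim\Ext^1(L,L')=1$.
\end{lem}

\begin{proof}
Let $0\to L'\to E\to L\to0$ be any extension. In case (a), Corollary \ref{c:max} and \eqref{e:sub} show that $r_{E,Y}$ vanishes on $L'\otimes Y$ and induces a map $L\otimes Y\to Y\otimes E$ lifting $r_{L,Y}$. The latter is an isomorphism because $L\otimes Y$ is simple. Hence $Y\otimes E\to Y\otimes L$ has a section $s$, which we may take to be defined over $\C$. The homomorphism
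\[
(\ev\otimes1)(1\otimes s):Y^*\otimes Y\otimes L\to E
\]
lifts $\ev\otimes1:Y^*\otimes Y\otimes L\to L$. So $E$ is a pushout of the sequence obtained by tensoring \eqref{e:K} with $L$ on the right. In other words, the connecting map
\[
\Hom(K\otimes L,L')\to\Ext^1(L,L')
\]
is onto. Since $K\otimes L$ has a simple head, both assertions follow.

In case (b), $r_{Y^*,E}$ gives in the same way a section $s$ of $E\otimes Y^*\to L\otimes Y^*$. Then $(1\otimes\ev)(s\otimes1):L\otimes Y^*\otimes Y\to E$ lifts $1\otimes\ev$, so $\Hom(L\otimes K,L')\to\Ext^1(L,L')$ is onto.
\end{proof}

We identify these heads by exhibiting a flip to which the lemma applies.

\begin{lem}\label{l:makeflip}
Let $I$ be adapted to $D$. After adding short arcs to $D$, there is a diagram $D''$ such that $V(D)$ and $V(D'')$ are related by a flip, $D''-D$ is balanced, and $(D''-D)(I)=1$.
\end{lem}

\begin{proof}
The statement is invariant under the reflection $k\mapsto-k$. So we may assume that $I=[a+1,b]$ and that $\arc ab$ crosses no arc of $D$. Add $\arc{a}{a+1}$ and $\arc{b}{b+1}$ to $D$. Let $c$ be the largest point with $a<c<b$ and $\arc ac\in D$. Next, leave $a$ in the decreasing direction and travel along the circle, through $\infty$, towards $b$. Let $e$ be the first point after $a$ which is joined to $b$ by an arc of $D$. Both points exist because of the short arcs just added. The quadrilateral with vertices $a,c,b,e$ has the opposite sides $ac$ and $be$ in $D$.

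No arc of $D$ crosses the side $cb$. Such an arc would have one endpoint strictly between $c$ and $b$ and, since it does not cross $\arc ab$, the other in $[a,c-1]$. If the latter is $a$, this contradicts the choice of $c$, and otherwise the arc crosses $\arc ac$.

Likewise, no arc of $D$ crosses the side $ae$. Such an arc would have one endpoint strictly between $a$ and $e$ on the path traveled above and, since it does not cross $\arc ab$, the other after $e$ on that path. If the latter is $b$, this contradicts the choice of $e$, and otherwise the arc crosses $be$.

Let $D''$ be obtained from $D$ by replacing one copy each of $ac$ and $be$ by $cb$ and $ae$. Among the four sides, only $cb$ has both endpoints in $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:adapted}]
Let $L''=V(D'')$ be given by Lemma \ref{l:makeflip}. Then $\Ext^1(L,L'')\neq0$ by Proposition \ref{p:exist}. By Proposition \ref{p:count}, one and the same part of Lemma \ref{l:split} applies to both $L'$ and $L''$. Hence $L'\cong L''$ and $\dim\Ext^1(L,L')=1$.
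\end{proof}

\subsection{Finding an Adapted Interval}\label{ss:comb}

We prove Proposition \ref{p:comb}. Restrict attention to a line on which $\mu\neq0$, and suppose that the conclusion fails, that is,
\begin{equation}\label{e:fail}
\mu(I)\le0\ \text{ if $I$ is adapted to $D$},\qquad \mu(I)\ge0\ \text{ if $I$ is adapted to $D'$}.
\end{equation}
Call an arc positive or negative according to the sign of its coefficient in $\mu$, and \emph{signed} if this coefficient is nonzero. Negative arcs belong to $D$ and positive arcs to $D'$, so two arcs of the same sign never cross. Let $P$ be the set of endpoints of signed arcs. Since $\mu$ is balanced, every point of $P$ is an endpoint of arcs of both signs.

\medskip\noindent\textbf{Step 1.} \emph{Two arcs of opposite signs either cross or share an endpoint.}

The coefficient of $X=\arc ab$ in $\mu$ equals
\[
\mu([a,b])+\mu([a+1,b-1])-\mu([a+1,b])-\mu([a,b-1]).
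\]
If $X$ is negative, the last two intervals are singletons or are adapted to $D$. By \eqref{e:fail}, we get $\mu([a,b])+\mu([a+1,b-1])<0$. If $X$ is positive, we get the opposite inequality in the same way. Thus, for each signed arc $X$, we can choose
\[
J_X\in\{[a,b],\,[a+1,b-1]\}
\]
such that $\mu(J_X)$ is nonzero and has the sign of $X$. By \eqref{e:coherent},
\begin{equation}\label{e:overlap}
\parbox{0.8\textwidth}{if $X$ and $X'$ have opposite signs, then $J_X$ and $J_{X'}$ are neither nested nor disjoint.}
\end{equation}
If $X$ and $X'$ neither cross nor share an endpoint, these intervals are nested or disjoint. This proves the claim.

\medskip\noindent\textbf{Step 2.} \emph{If $X=\arc ab$ is signed, all points of $P\setminus\{a,b\}$ lie on the same side of $X$.}

Choose arcs $F$ and $G$ of the sign opposite to that of $X$, with $F$ joining $a$ to a point $x$ and $G$ joining $b$ to a point $y$. Since $F,G\neq X$, we have $x,y\notin\{a,b\}$. If $a<x<b$, then $J_F\subseteq[a,b]$, and \eqref{e:overlap} forces $J_X=[a+1,b-1]$. If $x\notin[a,b]$, then $J_F$ either contains $[a+1,b-1]$ or is disjoint from it, and \eqref{e:overlap} forces $J_X=[a,b]$. The same holds for $y$ and $G$. Hence $x$ and $y$ are on the same side of $X$.

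Suppose that some $w\in P$ lies strictly on the other side, and let $X_1$ be an arc with endpoint $w$ and the same sign as $X$. It does not cross $X$, so its second endpoint is on the side of $w$ or belongs to $\{a,b\}$. If that endpoint is not $a$, then $X_1$ and $F$ neither cross nor share an endpoint. If it is $a$, the same is true of $X_1$ and $G$. Both possibilities contradict Step 1.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

By Step 2, every signed arc is a side of the convex polygon with vertex set $P=\{p_1<\dots<p_m\}$. Since each vertex meets arcs of both signs, all sides are signed and the signs alternate. In particular, $m\ge4$, and no two signed arcs cross. An arc of $D+D'$ which is not signed belongs to both $D$ and $D'$, so it crosses no arc of either. Therefore $D+D'$ is a diagram.

Complete the diagonals of the polygon which occur in $D+D'$ to a triangulation. By \eqref{e:polygon}, no diagonal of this triangulation crosses an arc of $D+D'$. A triangulation of a polygon with at least four vertices has two ears whose tips are not adjacent. As $p_1$ and $p_m$ are adjacent, ours contains a diagonal $\arc{p_{k-1}}{p_{k+1}}$ with $1<k<m$. The interval $I=[p_{k-1}+1,p_{k+1}]$ is then adapted to both $D$ and $D'$, so $\mu(I)=0$ by \eqref{e:fail}. But exactly one signed arc, namely $\arc{p_k}{p_{k+1}}$, has both endpoints in $I$. This contradiction proves Proposition \ref{p:comb}, and with it Theorem \ref{t:main}(a).\qed

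\subsection{Self Extensions}\label{ss:self}

Let $L$ be a simple module with $\ell$ prime factors. Theorem \ref{t:main}(b) is the combination of the next two lemmas.

\begin{lem}
$\dim\Ext^1(L,L)\le\ell$.
\end{lem}

\begin{proof}
We use induction on $\ell$. A self extension of the trivial module has only the weight zero, so the Chevalley raising and lowering generators act on it by zero and it splits. For $\ell>0$, write $L=Y\otimes N$, where $Y=Y_I$ is a prime factor and $I=[i,j]$. By \eqref{e:adj}, $\Ext^1(L,L)\cong\Ext^1(Y^*\otimes Y\otimes N,N)$, and \eqref{e:K} gives an exact sequence
\[
\Ext^1(N,N)\to\Ext^1(L,L)\to\Ext^1(K\otimes N,N).
\]
It suffices to show that the last space has dimension at most $1$.

Proposition \ref{p:count}, with $D=\arc{i-1}{i}+\arc{j}{j+1}$ and $D'=\arc{i-1}{j+1}+\arc ij$, gives $\nu(K,Y)=-1$. By \eqref{e:sub} and Lemma \ref{l:add}(a), every composition factor $S$ of $K\otimes N$ satisfies $\nu(S,Y)<\nu(N,Y)$. In particular, $S\not\cong N$. Suppose $\Ext^1(S,N)\neq0$. By Theorem \ref{t:main}(a), this space is one-dimensional and $\Ext^1(N,S)\neq0$ as well. Lemma \ref{l:split}(a) now gives $S\cong\head(K\otimes N)$. Since $N$ is real, this factor occurs only once, by Proposition \ref{p:real}(b).
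\end{proof}

For the opposite inequality we detect self extensions on the top weight space, as in \cite{CMY}. Repeated factors are deformed over symmetric functions, as is done for fundamental modules in \cite{Kas}.

\begin{lem}
$\dim\Ext^1(L,L)\ge\ell$.
\end{lem}

\begin{proof}
Let $X=\arc ab$ be an arc which is not short, let $V=V(X)$, and let $m\ge1$. Put $A=\C[[x_1,\dots,x_m]]$ and consider the tensor product, with twisted actions as in Section \ref{ss:poles},
\[
M=V_{1+x_1}\otimes\cdots\otimes V_{1+x_m},
\]
regarded as a free $A$-module. Its top weight vector $w$ generates it over $U\otimes A$, by Nakayama's lemma and the simplicity of $V^{\otimes m}$.

Normalize the intertwiner of $V\otimes V_z$ so that it fixes the top weight vector. It is rational in $z$, and its leading term at $z=1$ is a nonzero scalar because $V\otimes V$ is simple. So it is regular at $z=1$, with value the identity. Applying it to the factors $k,k+1$ and then exchanging $x_k$ and $x_{k+1}$, we get a semilinear $U$-automorphism $s_k$ of $M$ fixing $w$. A word in the $s_k$ which is trivial in the symmetric group $S_m$ acts $A$-linearly and fixes $w$, so it acts as the identity. Thus $S_m$ acts on $M$, and it acts trivially modulo the maximal ideal of $A$.

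Averaging a weight basis of $V^{\otimes m}$, we obtain an $S_m$-invariant $A$-basis of $M$ containing $w$. In this basis, $U$ acts by matrices with entries in $A^{S_m}=\C[[p_1,\dots,p_m]]$, where $p_n=\sum_kx_k^n$. Given $1\le n\le m$, send $p_n$ to $\varepsilon$, with $\varepsilon^2=0$, and the other generators to $0$. This yields a self extension of $V^{\otimes m}$. The power sums of degree greater than $m$ lie in the square of the maximal ideal of $A^{S_m}$, so $\sum_k(1+x_k)^r$ is sent to $m+\binom rn\varepsilon$. By \eqref{e:hr}, the coefficient of $\varepsilon$ in the action of $h_r$ on $w$ is
\begin{equation}\label{e:seq}
\frac{q^r-q^{-r}}{r(q-q^{-1})}\binom rn\sum_{a<k<b}\xi_k^{\,r},\qquad r\ge1.
\end{equation}

Now let $V(X)$ be a prime factor of $L$ of multiplicity $m$, and tensor these $m$ extensions with the remaining factors of $L$. Letting $X$ vary, we get $\ell$ self extensions of $L$. The nilpotent parts of the $h_r$ on the top weight space define a linear map from $\Ext^1(L,L)$ to the space of complex sequences. It sends our extensions to the sequences \eqref{e:seq}, because $h_r$ acts additively on tensor products of top weight vectors.

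The sequences $r\mapsto\binom rn\xi^r$, for $n\ge1$ and $\xi\in\C^\times$, are linearly independent. So it remains to check that the indicator functions of the sets $[a+1,b-1]$ are independent when $\arc ab$ runs over distinct noncrossing arcs which are not short. Each such set has a point lying in no smaller set of the family. Indeed, if there are smaller arcs inside $\arc ab$, take an endpoint, other than $a$ and $b$, of a maximal one. Evaluating a linear combination at this point for a longest arc with nonzero coefficient shows that the combination is nonzero.
\end{proof}

\section{The Corollaries}\label{s:cor}

\subsection{Modules of Length Two}

We prove Corollary \ref{c:main}. Let $E$ have head $L$ and socle $L'$. By Theorem \ref{t:main}(a), $L$ and $L'$ are related by a flip and $\Ext^1(L,L')$ is one-dimensional. Hence $E$ is isomorphic to the tensor product given by Proposition \ref{p:exist}. No two of the arcs occurring in \eqref{e:flip} cross, so $L\otimes L'$ is simple.\qed

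\begin{ex}
In \eqref{e:flip}, the arc $\arc ad$ is never short. So $\Ext^1(\C,L)\neq0$ if and only if $L\cong V\arc ad\otimes V\arc{a+1}{d-1}$ with $d-a\ge3$. Similarly, two nonisomorphic evaluation modules have a nonsplit extension if and only if, in some order, they are $V\arc ad$ and one of $V\arc{a+2}{d}$, $V\arc{a}{d-2}$. This is the case treated in \cite{GM}.\endd
\end{ex}

\subsection{Weyl Modules}

Let $W(L)$ be the Weyl module with head $L$, that is, the universal finite-dimensional highest-$\ell$-weight module with the Drinfeld polynomial of $L$ \cite{CP01}. The next corollary describes a minimal set of relations defining $L$ as a quotient of $W(L)$.

\begin{cor}
The head of $\rad W(L)$ is multiplicity free. Its summands are the simple modules which are related to $L$ by a flip and have smaller highest weight.
\end{cor}

\begin{proof}
Every composition factor of $\rad W(L)$ has smaller highest weight than $L$. Let $L'$ be any simple module with this property. A nonsplit extension with head $L$ and socle $L'$ is generated by its one-dimensional top weight space, so it is a quotient of $W(L)$. Hence the connecting map $\Hom(\rad W(L),L')\to\Ext^1(L,L')$ is onto. It is injective because $\Hom(W(L),L')=0$. Now apply Theorem \ref{t:main}(a).
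\end{proof}

\begin{ex}
Let $L=V\arc04\otimes V\arc13$. A flip lowering the highest weight has $\arc ad=\arc04$, and $\arc bc$ is one of $\arc13$, $\arc12$, $\arc23$. The last two are excluded because $\arc13$ crosses $\arc24$ and $\arc02$. So the head of $\rad W(L)$ is the trivial module. In particular, $L$ has no nonsplit extension with $V\arc03$ or $V\arc14$, although their Drinfeld polynomials are obtained from that of $L$ by removing a single pair of adjacent roots.\endd
\end{ex}

\end{document}
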